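\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A\arabic{assumption}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tI}{\widetilde{\mathcal{I}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\diag}{diag}

\title{\large Multiple Imputation from Latent Variable Models with Many Variables: Sharp Conditions for Valid Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
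\maketitle

\begin{abstract}
This paper develops asymptotic theory for frequentist multiple imputation from a latent variable model with mixed data types and non-ignorable missingness, when the number of variables $J$ may grow with the sample size $N$. The method turns out to be limited by the number $s$ of variables that enter the analysis. If the imputation model is correct, the estimator is asymptotically normal whenever $s=o(N)$, for every $J$ between a large constant and $\exp(cN)$. Consistency and asymptotic linearity of the fitted imputation model are proved rather than assumed. If the model may be misspecified, the conclusion holds under regularity conditions whenever $s=o(N^{1/2})$. Examples show that both conditions on $s$ are sharp. The results allow any number of imputations and unbounded survey weights, and they correct the variance formula of Zhang, Chen and Kuha for unequal weights. A half-sample procedure gives valid confidence intervals.

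\medskip\noindent
Keywords: Missing not at random; Diverging dimension; Marginal maximum likelihood; Survey weights
\end{abstract}

\section{Introduction}

Large surveys and assessments record hundreds or thousands of variables, nearly all with some missing values. Multiple imputation \citep{rubin} suits such data because one set of imputations can serve many later analyses. The imputation model must then include every variable that an analyst might use, so it can have more parameters than there are respondents. The standard frequentist theory \citep{wr,rw} keeps the number of parameters fixed.

\citet{zck} proposed an imputation model for this kind of data. One set of latent variables drives the substantive variables and a second, correlated set drives the response indicators. Their main theorem adapts the result of \citet{rw} to weighted estimating equations. It concerns a fixed model, and it assumes that the fitted parameters are asymptotically linear and that the imputed estimating equations are stochastically equicontinuous. The authors suggest that the method should extend to much larger problems. We determine how far it extends in the number of variables.

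Several lines of work bear on this question. \citet{bn} and \citet{xp} study imputation in large linear factor models. \citet{hg} obtain inference for factors and missing entries in generalized factor models, with latent variables treated as parameters and entries missing uniformly at random. The closest result on model fitting is that of \citet{cx}. They prove consistency and asymptotic normality of marginal maximum likelihood estimators for complete data with $N^c\le J\le N^C$, allowing a non-normal latent distribution. These papers do not treat general estimating equations applied to randomly imputed data. \citet{zl} study multiple imputation for Cox regression in diverging dimension, assuming that the imputation is asymptotically proper and congenial.

We consider an analysis that depends, possibly discontinuously, on $s$ of the $J$ variables. For a correct imputation model we prove asymptotic normality when $s=o(N)$. Here $J$ may be a large constant, may diverge arbitrarily slowly, or may be exponential in $N$. Under misspecification the condition becomes $s=o(N^{1/2})$. At the first boundary the limit can have a nonzero mean, and at the second it can be non-normal. We also show that the variance in Theorem~1 of \citet{zck} needs a correction when the weights are unequal, even for fixed $J$.

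The range $s=o(N)$ is wider than general theory would suggest. Two-step and plug-in estimators typically become biased when the nuisance dimension reaches $N^{1/2}$ \citep{cjm,kz}. The reason for the difference can be seen in the simplest case. If $\bar y$ is the mean of $N$ observations from $\cN(\mu,I_s)$, a draw from $\cN(\bar y,I_s)$ has marginal law $\cN(\mu,(1+N^{-1})I_s)$. This is within $O(\sqrt s/N)$ of the truth in total variation, an order familiar from sample amplification \citep{agsv}. We obtain the same order, without logarithmic factors, when the parameters are coupled through a marginal likelihood and the fitted model imputes the units used to fit it.

Section~\ref{sec:model} describes the imputation model and Section~\ref{sec:analysis} states the main results. Section~\ref{sec:comp} gives confidence intervals, and Section~\ref{sec:disc} discusses limitations. Formal assumptions and all proofs are in the Supplementary Material that follows.

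\section{Latent variable imputation model}\label{sec:model}

Each unit has variables $y=(y_1,\dots,y_J)$, response indicators $z=(z_1,\dots,z_J)$ and fully observed covariates $x\in\R^p$. We observe $O=(x,o_1,\dots,o_J)$, where $o_j=(z_j,z_jy_j)$. The latent vector $u=(\eta,\xi)\in\R^{K_1}\times\R^{K_2}=\R^K$ satisfies
\[
u\mid x\sim\cN\{\Gamma(1,x^\top)^\top,V\}.
\]
Given $(x,u)$, all the $y_j$ and $z_j$ are independent. With $\sigma$ the logistic function,
\begin{align*}
\Pr(z_j=1\mid u)&=\sigma(b_{j0}+\gamma_j^\top\xi),\\
b_{j2}\,y_j\mid u&\sim\cN(b_{j1}+\alpha_j^\top\eta,1)&&\text{for continuous }y_j,\\
\Pr(y_j\ge k\mid u)&=\sigma(b_{jk}+\alpha_j^\top\eta),\quad 1\le k\le M_j,&&\text{for }y_j\in\{0,\dots,M_j\}.
\end{align*}
Here $b_{j2}>0$ for a continuous variable and $b_{j1}>\dots>b_{jM_j}$ for an ordinal one. Binary variables have $M_j=1$. The parameter is $\Psi=(\psi_0,\dots,\psi_J)$, with blocks $\psi_0=(V^{-1}\Gamma,V^{-1})$ and $\psi_j=(b_j,\alpha_j,\gamma_j)$.

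Two parameter values are \emph{equivalent} if they differ by invertible affine transformations of $\eta$ and of $\xi$. They then give the same likelihood and the same imputation distribution for $y$. Every value is equivalent to one satisfying the normalization of \citet{zck}, so this is their model. Leaving $\Gamma$ and $V$ free is a parameter expansion in the sense of \citet{lrw}. It turns the nearly flat directions of the likelihood noted by \citet{cx} into exact invariances.

Let $\cK(L)$ be the set on which all $|\psi_j|\le L$, the inverse scales $b_{j2}$ of continuous variables and the gaps between ordinal thresholds are at least $1/L$, $V^{-1}\succeq I/L$, and
\begin{equation}\label{eq:gram}
\frac1J\sum_{j=1}^J\alpha_j\alpha_j^\top\succeq I/L,\qquad
\frac1J\sum_{j=1}^J\gamma_j\gamma_j^\top\succeq I/L .
\end{equation}
Write $f(O;\Psi)$ for the observed-data density given $x$. The estimate $\hat\Psi$ maximizes the unweighted log-likelihood $\sum_{i=1}^N\log f(O_i;\Psi)$, and $\Psi^*$ is its true or pseudo-true target.

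\section{Inference for analysis models}\label{sec:analysis}

\subsection{Analysis models}

The parameter of interest $\theta\in\R^q$ is defined by an estimating function $U(y_A,x,\theta)$, where $A\subseteq\{1,\dots,J\}$ has $s\ge1$ elements. Means, correlations and ordinary regressions have small $s$. Analyses of total scores, indices or response patterns can have $s$ as large as $J$.

For each unit we draw $M$ completed vectors $y_i^1,\dots,y_i^M$ from the conditional distribution of $y_i$ given $O_i$ under $\Psi$. Let $\bar U_i(\Psi,\theta)=M^{-1}\sum_mU(y_{iA}^m,x_i,\theta)$. With weights $w_i$, the multiple imputation estimator $\hat\theta$ solves
\begin{equation}\label{eq:ee}
\sum_{i=1}^Nw_i\bar U_i(\hat\Psi,\theta)=0 .
\end{equation}
Its target $\theta^*$ solves $\E\bar U_i(\Psi^*,\theta)=0$. If the imputation model is correct, this is the complete-data value of $\theta$.

\subsection{Asymptotic distribution of the estimator}

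Let $S_i(\Psi)=\partial\log f(O_i;\Psi)/\partial\Psi$ and $\bar U_i=\bar U_i(\Psi^*,\theta^*)$. With derivatives evaluated at $(\Psi^*,\theta^*)$, define
\begin{gather*}
\tau=-\E\frac{\partial\bar U_i}{\partial\theta^\top},\qquad
\kappa=\E\Big[\frac{\partial}{\partial\Psi^\top}\E_\Psi\{U(y_A,x,\theta^*)\mid O\}\Big],\qquad
\cI=-\E\frac{\partial S_i}{\partial\Psi^\top},\\
D_i=\cI^-S_i(\Psi^*),\qquad \Lambda=\E(D_iD_i^\top),\qquad N_w=\Big(\sum_iw_i\Big)^2\Big/\sum_iw_i^2 .
\end{gather*}
The product $\kappa D_i$ does not depend on the generalized inverse $\cI^-$. It is the correction term of \citet{rw} and \citet{zck}.

The assumptions are stated in Supplementary Section~\ref{ss:ass}. Assumption~\ref{a:w} requires that no single weight dominates. Assumption~\ref{a:u} requires smoothness of $U$ in $\theta$ and slightly more than two moments. Assumption~\ref{a:c} says that the model is correct, that the likelihood is maximized globally over a bounded set, and that $J_0\le J\le\exp(c_0N)$ for certain constants $J_0$ and $c_0>0$. Assumption~\ref{a:m} permits misspecification and any $J$. For a fixed model it amounts to consistency, nonsingular information and finite moments.

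\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{a:w} and~\ref{a:u} hold, together with either
\begin{itemize}
\item[(a)] Assumption~\ref{a:c} and $s=o(N)$, or
\item[(b)] Assumption~\ref{a:m} and $s=o(N^{1/2})$.
\end{itemize}
Let $M=M_N\ge1$ be arbitrary. Then \eqref{eq:ee} has, with probability tending to one, a root with $\hat\theta-\theta^*=o_p(1)$. For suitably coupled imputations at $\hat\Psi$ and $\Psi^*$, every such root satisfies
\begin{equation}\label{eq:lin}
\hat\theta-\theta^*=\tau^{-1}\sum_{i=1}^N\Big\{\frac{w_i}{\sum_lw_l}\,\bar U_i+\frac1N\,\kappa D_i\Big\}+o_p(N_w^{-1/2}).
\end{equation}
Let $\Sigma_N=\tau^{-1}\Omega_N(\tau^{-1})^\top$, where
\begin{equation}\label{eq:omega}
\Omega_N=\E(\bar U_i\bar U_i^\top)+\frac{N_w}{N}\Big\{\kappa\Lambda\kappa^\top+\E\big(\kappa D_i\bar U_i^\top+\bar U_iD_i^\top\kappa^\top\big)\Big\}.
\end{equation}
If $\Sigma_N\to\Sigma$, then $\sqrt{N_w}(\hat\theta-\theta^*)\to\cN(0,\Sigma)$ in distribution. If $\Sigma_N^{-1}$ is bounded, then $\sqrt{N_w}\,\Sigma_N^{-1/2}(\hat\theta-\theta^*)\to\cN(0,I_q)$.
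\end{theorem}

The matrix $\Omega$ of \citet{zck} is \eqref{eq:omega} with $N_w/N$ replaced by $1$, so the two agree for equal weights. Their proof replaces $\bar w\sum_i\kappa D_i$, where $\bar w$ is the mean weight, by $\sum_iw_i\kappa D_i$. The difference has variance $\kappa\Lambda\kappa^\top\sum_i(w_i-\bar w)^2$, which is in general not negligible. Without that replacement their argument also leads to \eqref{eq:lin} for fixed $J$, as would linearization in the manner of \citet{kr}. Supplementary Section~\ref{ss:ex} gives an example in which the asymptotic variance is $2.2$ and their formula gives $2.5$.

\subsection{Sharpness of the conditions}

\begin{theorem}\label{thm:sharp}
Let all weights equal one.
\begin{itemize}
\item[(a)] For any $J_0\le J\le\exp(c_0N)$ and $s\le J/2$, there are a model and an analysis satisfying Assumptions~\ref{a:w}--\ref{a:c} for which $\Sigma_N=12(1+1/M)$ and
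\[
\sqrt N(\hat\theta-\theta^*)=\Sigma_N^{1/2}X_N+6\sqrt{s/N}\,\{1+o_p(1)\},
\]
where $X_N\to\cN(0,1)$ in distribution.
\item[(b)] Let $s/\sqrt N\to c\in(0,\infty)$, $J=N^2$ and $M=1$. There are a misspecified model and an analysis satisfying Assumptions~\ref{a:w}, \ref{a:u} and~\ref{a:m} for which $\Sigma_N\to4$, but $\sqrt N(\hat\theta-\theta^*)\to2X+2c(X')^2$ in distribution, where $X$ and $X'$ are independent standard normal variables.
\end{itemize}
\end{theorem}

Consequently, within the range of Assumption~\ref{a:c}, the normal approximation holds for all correct models and all analyses satisfying our assumptions \emph{if and only if} $J=o(N)$. In example (a) with $s=N$ and $M=20$, a nominal 95\% interval based on $\Sigma_N$ has limiting coverage of about 61\%. The exponential limit on $J$ is also of the natural order. In the same model with $s=\lfloor J/2\rfloor$ and $J/2^N\to\infty$, some variable is missing for every unit with probability tending to one.

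\section{Computation: Confidence intervals}\label{sec:comp}

For fixed $J$, the plug-in variance estimator of \citet{zck} is corrected by inserting the factor $N_w/N$ as in \eqref{eq:omega}. For large $J$ it would require inverting a very large estimated information matrix. Half-samples \citep{mc} avoid this, and a few replicates suffice if a $t$ reference distribution is used, as in \citet{ll}.

For $r=1,\dots,\nu$, divide the units into two groups by independent fair coin tosses. Fit the model, impute and solve \eqref{eq:ee} within each group, obtaining consistent roots $\hat\theta_r^+$ and $\hat\theta_r^-$. Put
\[
\hat V=\frac1{4\nu}\sum_{r=1}^\nu(\hat\theta_r^+-\hat\theta_r^-)(\hat\theta_r^+-\hat\theta_r^-)^\top .
\]

\begin{corollary}\label{cor}
Assume the conditions of Theorem~\ref{thm:main}(a), with $J\le\exp(c_0N/3)$. For fixed $\nu\ge1$ and $a\in\R^q$ with $\liminf a^\top\Sigma_Na>0$, the ratio $a^\top(\hat\theta-\theta^*)/(a^\top\hat Va)^{1/2}$ converges in distribution to Student's $t_\nu$.
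\end{corollary}

The half-sample imputations do not depend on the analysis, so they need to be produced only once.

\section{Discussion}\label{sec:disc}

Adding variables to a correct latent variable imputation model does not invalidate later inference, even when they far outnumber the respondents. Difficulties begin when a single analysis combines of the order of $N$ imputed variables. If conditional independence fails within a block of variables, their estimation errors can reinforce one another, and difficulties can begin at order $N^{1/2}$.

The results have some limitations. Like the theorem of \citet{zck}, they concern independent units, the exact maximum likelihood estimate and independent imputations. They do not cover the error from finite runs of stochastic approximation or MCMC. The latent dimensions are fixed, and we have not evaluated $J_0$ and $c_0$. Under misspecification, or for $J<J_0$, consistency of $\hat\Psi$ remains an assumption. In that case we dispense with stochastic equicontinuity but require more moments and more smoothness in $\theta$ than they do.

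\appendix
\section*{Supplementary Material}

\section{Supplement to Section 3: Assumptions and proofs}

\subsection{Assumptions}\label{ss:ass}

The dimensions $K_1,K_2,p,q$, a bound on the $M_j$, and constants $L$, $C_0$ and $d>2$ are fixed. Everything else may depend on $N$. The units are independent and identically distributed, $|x|\le L$ and $\Psi^*\in\cK(L)$. We write $n=\min(N,J)$, use $|\cdot|$ for Euclidean norms, and let $C,c$ denote positive constants that do not depend on $N$, $J$, $s$ or $M$.

Let $t_j(u;\psi_j)$ be the vector of linear predictors for $z_j$ and $y_j$, with $b_{j2}$ appended if $y_j$ is continuous. For a block diagonal matrix $G=\diag(G_1,G_2)$ and $h\in\R^K$, define $\psi_j[G,h]$ by
\[
t_j(u;\psi_j[G,h])=t_j(Gu+h;\psi_j).
\]
For invertible $G$, this gives an equivalent parameter once $\psi_0$ is changed accordingly. Let $g(E,h)$ be the vector with block $0$ equal to zero and block $j$ equal to $\psi_j^*[I+E,h]-\psi_j^*$. It is linear in $(E,h)$, and \eqref{eq:gram} gives
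\begin{equation}\label{eq:g}
\max_j|g_j(E,h)|\le C(|E|+|h|)\le CJ^{-1/2}|g(E,h)| .
\end{equation}
Let $P$ be the orthogonal projection onto the range of $g$, and put $\tI=\cI+P$. By \eqref{eq:g}, every block of $P$ is $O(1/J)$.

\begin{assumption}\label{a:w}
The weights are nonrandom and nonnegative, with $\max_iw_i^2/\sum_iw_i^2\to0$. Given the data, the imputations are independent over $i$ and $m$.
\end{assumption}

\begin{assumption}\label{a:u}
We have $\|\tau^{-1}\|\le C_0$. On $|\theta-\theta^*|\le1/C_0$, $U$ is twice continuously differentiable in $\theta$, and it and these derivatives are bounded by $F(y_A,x)$. There is $H=H(O)\ge1$ with $\E H^d\le C_0$ such that
\[
\{\E_\Psi(F^d\mid O,u)\}^{1/d}\le H(1+|u|)^{C_0}\quad\text{for all $u$, whenever }|\psi_A-\psi_A^*|\le1/C_0 .
\]
\end{assumption}

The moment condition holds for all bounded $F$. If $s$ is bounded, it holds for $F$ of polynomial growth under either of the next two assumptions.

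\begin{assumption}\label{a:c}
The complete data follow the model at $\Psi^*$, $\var(x)\succeq I/L$, and $\hat\Psi$ is any maximizer of the likelihood over $\cK(2L)$. Also $J_0\le J\le\exp(c_0N)$, where $J_0$ and $c_0>0$ are determined in the proofs and depend only on $L$ and the fixed dimensions.
\end{assumption}

\begin{assumption}\label{a:m}
(i) $\E S_i(\Psi^*)=0$ and $\tI\succeq I/C_0$.

(ii) Let $\tilde u$ be the mode of the posterior density of $u$ given $O$ under $\Psi^*$, and let $Q$ be the negative Hessian of its logarithm at $\tilde u$. Each moment of $z_jy_j$, $|\tilde u|$ and $J\|Q^{-1}\|$ is bounded uniformly in $j$ and $N$.

(iii) For every $\varepsilon>0$, with probability tending to one, $\hat\Psi$ is equivalent to a value $\Psi^*+\hat\Delta$ with
\begin{equation}\label{eq:cons}
\sum_iS_i(\Psi^*+\hat\Delta)=0,\qquad\max_{j\ge0}|\hat\Delta_j|\le\varepsilon,\qquad\frac1J\sum_{j\ge1}|\hat\Delta_j|^2\le\varepsilon^2n^{-1/2}.
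\end{equation}
\end{assumption}

\subsection{The posterior distribution of the latent variables}

Sums over $j$ run from $0$ to $J$ unless otherwise indicated. Call $\Psi$ \emph{bounded} if it meets the constraints of $\cK(L')$ other than \eqref{eq:gram}, where $L'$ is a sufficiently large constant. Bounded values form a convex set.

For $j\ge1$, let $p_j(o_j;t_j)$ be the density of $o_j$ given $u$, let $\ell_j(u;\psi_j)$ be its logarithm, and put $Y_j=1+z_jy_j^2$. Let $\ell_0$ be the log density of $u$ given $x$, and put $Y_0=1$. Dots denote derivatives in $\psi_j$. Each $\ell_j$ is concave in $\psi_j$. This and the following bounds, for bounded $\Psi$, are read off from the model using $\sigma(a)-\sigma(b)=\sigma(a)\sigma(-b)(1-e^{b-a})$.
\begin{itemize}
\item[(P1)] $\ell_j\le C$ and $|\ell_j|+|\dot\ell_j|+|\nabla_u\ell_j|^2\le C(Y_j+|u|^2)$. Each derivative of $\ell_j$ in $(u,\psi_j)$ of a fixed order is bounded by $CY_j(1+|u|)^C$.
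\item[(P2)] $-\nabla_u^2\ell_j\preceq CI$ and $-\nabla_u^2\ell_0\succeq cI$. For $j\ge1$, $-\nabla_u^2\ell_j\succeq ce^{-C|u|}\diag(z_j\alpha_j\alpha_j^\top,\gamma_j\gamma_j^\top)$.
\end{itemize}

Put $\Phi(u;\Psi)=-J^{-1}\sum_j\ell_j(u;\psi_j)$. Let $u^\circ$ be the unit's true latent vector under Assumption~\ref{a:c}, and its posterior mode at $\Psi^*$ under Assumption~\ref{a:m}. Define
\[
Z=2+|u^\circ|+\frac1J\sum_jY_j^2+\sqrt J\,|\nabla\Phi(u^\circ;\Psi^*)|+\|\nabla^2\Phi(u^\circ;\Psi^*)^{-1}\| .
\]
\emph{Each moment of $Z$ is bounded.} Under Assumption~\ref{a:m} this is immediate. Under Assumption~\ref{a:c}, the vectors $\nabla_u\ell_j$, $j\ge1$, are independent and centred given $u^\circ$, which bounds the moments of the fourth term. The same reasoning applies to $W=J^{-1/2}\sum_{j\ge1}\{z_j-\E(z_j\mid u^\circ)\}\alpha_j^*\alpha_j^{*\top}$. By (P2) and \eqref{eq:gram}, the smallest eigenvalue of $\nabla^2\Phi(u^\circ;\Psi^*)$ is at least
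\[
\max\big\{c/J,\ ce^{-C|u^\circ|}(ce^{-C|u^\circ|}-J^{-1/2}\|W\|)\big\}.
\]
Hence the last term of $Z$ is at most $Ce^{C|u^\circ|}(1+\|W\|^2)$, which has bounded moments.

We write $a\lesssim b$ for $a\le Z^Cb$. For a direction $\Delta$, put
\[
\chi_k=\frac1J\sum_jY_j|\Delta_j|^k,\qquad\|\Delta\|_4=\Big(\frac1J\sum_j|\Delta_j|^4\Big)^{1/4}.
\]
H\"older's inequality gives $\chi_r\lesssim\chi_k^{r/k}$ for $r\le k$, and $\chi_2\lesssim\|\Delta\|_4^2$. Primes and superscripts $(k)$ denote derivatives along $\Psi+t\Delta$ at $t=0$. Let $\cU(\delta)$ be the set of bounded $\Psi$ with $J^{-1}\sum_{j\ge1}|\psi_j-\psi_j^*|^2\le\delta^2$. Finally, let $\tilde u=\tilde u(\Psi)$ minimize $\Phi$, and let $\phi$ be the posterior density of $e=\sqrt J(u-\tilde u)$.

\begin{lemma}\label{l:post}
There is a constant $C_1$ such that, if $\delta=J^{-1/4}$ or $J^{-1/4}\le\delta\le Z^{-C_1}$, then for all $\Psi\in\cU(\delta)$,
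\begin{gather}
|\tilde u-u^\circ|\lesssim\delta,\qquad\|\nabla^2\Phi(\tilde u)^{-1}\|\lesssim1,\qquad\int|e|^k\phi(e)\,de\lesssim1\ \text{ for each fixed }k,\label{eq:post1}\\
|\tilde u^{(k)}|\lesssim\chi_k,\qquad|\phi^{(k)}(e)|\lesssim(1+|e|)^C\chi_k\,\phi(e),\qquad k=1,2,3.\label{eq:post2}
\end{gather}
\end{lemma}

\begin{proof}
By (P1) and the Cauchy--Schwarz inequality, there is $C_2$ such that, for $|u-u^\circ|\le1$,
\[
|\nabla\Phi(u^\circ;\Psi)|\le Z^{C_2}\delta,\qquad\|\nabla^2\Phi(u;\Psi)-\nabla^2\Phi(u^\circ;\Psi^*)\|\le Z^{C_2}(\delta+|u-u^\circ|).
\]
Take $C_1=2C_2+7$. If $\delta\le Z^{-C_1}$, then $\nabla^2\Phi\succeq I/(2Z)$ within distance $r=Z^{-C_2-3}$ of $u^\circ$. Convexity then gives $|\tilde u-u^\circ|\le2Z^{C_2+1}\delta\le r/2$. Otherwise $J<Z^{4C_1}$, and (P2) gives $\nabla^2\Phi\succeq Z^{-C}I$ everywhere. In both cases the first two bounds hold, and $\nabla^2\Phi\succeq Z^{-C}I$ within distance $Z^{-C}$ of $\tilde u$.

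Now $\phi\propto\exp(-\mathcal V)$, where
\[
\mathcal V(e)=\int_0^1(1-v)\,e^\top\nabla^2\Phi(\tilde u+ve/\sqrt J)\,e\,dv .
\]
Convexity and (P2) give $Z^{-C}\min(|e|^2,|e|)\le\mathcal V(e)\le C|e|^2$. This yields the moment bound.

At fixed $u$, (P1) bounds the $k$th derivative in $t$ of $\nabla^l\Phi$ by $C(1+|u|)^C\chi_k$. Differentiating $\nabla\Phi(\tilde u)=0$ repeatedly and using $\chi_r\lesssim\chi_k^{r/k}$ gives $|\tilde u^{(k)}|\lesssim\chi_k$ by induction. The integral formula then gives $|\mathcal V^{(k)}(e)|\lesssim(1+|e|)^C\chi_k$. Differentiating $e^{-\mathcal V}/\int e^{-\mathcal V}$ completes the proof. Differentiation under the integral is justified, here and below, by the locally uniform Gaussian tails in (P2).
\end{proof}

Call a unit \emph{regular} if $J\le N$ or $Z^{C_1}\le N^{1/4}$. The lemma applies to regular units on $\cU(n^{-1/4})$, and to all units on $\cU(J^{-1/4})$. By Markov's inequality, all $N$ units are regular with probability tending to one.

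Block $j$ of a unit's score is $S_j=\int\dot\ell_j(\tilde u+e/\sqrt J;\psi_j)\phi(e)\,de$. Wherever the lemma applies, therefore,
\begin{equation}\label{eq:score}
|S_j|\lesssim Y_j,\quad
\Big|\frac{\partial S_j}{\partial\psi_k^\top}-1_{j=k}\E_\Psi(\ddot\ell_j\mid O)\Big|\lesssim\frac{Y_jY_k}J,\quad
|S_j''|\lesssim Y_j(|\Delta_j|^2+\|\Delta\|_4^2).
\end{equation}

\subsection{Consistency when the model is correct}

This subsection works under Assumption~\ref{a:c}. For $\Delta=\Psi-\Psi^*$, define
\[
\rho(\Psi)^2=\min_{G,h}\frac1J\sum_{j\ge1}|\psi_j-\psi_j^*[G,h]|^2=\frac{|\Delta|^2-|\Delta_0|^2-|P\Delta|^2}J .
\]
The next proof combines likelihood bracketing \citep{ws} with the counting argument for low-rank matrices of \citet{saj}. We use the following form of the theorem of \citet{warren}: for $m\ge k$, any $m$ real polynomials of degree at most two in $k$ variables realize at most $(Cm/k)^k$ sign patterns in $\{-,0,+\}^m$, where $C$ is absolute \citep[see][]{gj}.

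\begin{lemma}\label{l:sep}
With probability tending to one as $N\to\infty$, uniformly in $J\ge J_0$, every $\Psi\in\cK(2L)$ satisfies
\[
\frac1{NJ}\sum_i\log\frac{f(O_i;\Psi)}{f(O_i;\Psi^*)}\le-c\rho(\Psi)^2+C\frac{\log n}n .
\]
\end{lemma}

\begin{proof}
In this proof $j\ge1$.

\emph{Step 1: a deterministic inequality.} Let $u^0,\dots,u^K$ lie in small fixed balls around the origin and the $K$ coordinate vectors. For arbitrary $v^0,\dots,v^K\in\R^K$, we claim that
\begin{equation}\label{eq:det}
\epsilon^2:=\frac1J\sum_{k=0}^K\sum_j\min\{1,|t_j(v^k;\psi_j)-t_j(u^k;\psi_j^*)|^2\}\ge c\rho(\Psi)^2 .
\end{equation}
Since $\rho$ is bounded, we may assume that $\epsilon$ is small. By \eqref{eq:gram} and boundedness, for each $v$ a fixed fraction of the $j$ satisfy $|t_j(v;\psi_j)-t_j(0;\psi_j)|\ge c|v|$. Hence the $v^k$ are bounded, and the truncation can be removed at the cost of a constant.

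The affine map $u\mapsto Gu+h$ taking each $u^k$ to $v^k$ has bounded coefficients. The affine functions $t_j(Gu+h;\psi_j)-t_j(u;\psi_j^*)$ then have coefficients with mean square at most $C\epsilon^2$. Deleting the off-diagonal blocks of $G$ only deletes some of these coefficients, so we may take $G$ block diagonal. Condition \eqref{eq:gram} for $\Psi^*$ gives $c|v|\le C|Gv|+C\epsilon|v|$, so $G^{-1}$ is bounded. Substituting the inverse map proves \eqref{eq:det}.

\emph{Step 2: brackets.} Condition on all $(x_i,u_i^\circ)$. For a configuration $(\psi_1,\dots,\psi_J,v_1,\dots,v_N)$ with $v_i=(\eta_i,\xi_i)\in\R^K$, write
\[
p_{ij}=p_j\{\cdot\,;t_j(v_i;\psi_j)\},\qquad p_{ij}^*=p_j\{\cdot\,;t_j(u_i^\circ;\psi_j^*)\},\qquad h_{ij}^2=1-\int\sqrt{p_{ij}p_{ij}^*}.
\]
If $|u_i^\circ|\le2$, then
\begin{equation}\label{eq:hell}
h_{ij}^2\ge c\min\{1,|t_j(v_i;\psi_j)-t_j(u_i^\circ;\psi_j^*)|^2\}.
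\end{equation}
This follows by compactness. Each of the finitely many families $p_j(\cdot\,;t)$ is identifiable with nonsingular information, and it stays away from $p_{ij}^*$ as $|t|\to\infty$.

Classify configurations by the cell of the grid $n^{-2}\mathbb Z$ containing each $b_{jk}$, and by the position of each $\alpha_j^\top\eta_i$ and $\gamma_j^\top\xi_i$ relative to all points of $n^{-2}\mathbb Z\cap[-n,n]$. The latter is a sign pattern of $2NJ(2n^3+1)$ quadratics in $K(N+J)$ variables. There are therefore at most $\exp\{C(N+J)\log n\}$ classes.

Let $\bar p_{ij}$ be the pointwise supremum of $p_{ij}$ over a class, and put $\beta_{ij}=\int(\bar p_{ij}p_{ij}^*)^{1/2}$. Always $\beta_{ij}\le C$. If $|u_i^\circ|\le\sqrt n$, then for every member of the class
\begin{equation}\label{eq:br}
\beta_{ij}\le1-h_{ij}^2+C/n .
\end{equation}
To see this, consider the square roots of the two factors of $p_{ij}$. On a bounded cell they vary by at most $C(1+|y|)n^{-2}$, and $\int(1+|y|)(p_{ij}^*)^{1/2}\le C\sqrt n$. On an unbounded cell, a logistic factor varies by at most $Ce^{-n/2}$. A normal factor is at most $Ce^{-cn^2}$ for $|y|\le cn$, and the remaining $y$ contribute at most $Ce^{-cn^2}$ to $\beta_{ij}$.

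\emph{Step 3: the likelihood ratio.} By Markov's inequality and a union bound, with probability at least $1-e^{-N}$ all classes satisfy
\[
\frac12\sum_{i,j}\log\frac{\bar p_{ij}(o_{ij})}{p_{ij}^*(o_{ij})}\le\sum_{i,j}\log\beta_{ij}+C(N+J)\log n .
\]
With probability tending to one, $\sum_i|u_i^\circ|^2\le CN$ and each ball of Step~1 contains at least $cN$ of the $u_i^\circ$. Then at most $CN/n$ units have $|u_i^\circ|>\sqrt n$. Applying \eqref{eq:det}--\eqref{eq:br} to $cN$ disjoint $(K+1)$-tuples of units gives
\[
\sum_{i,j}\log\beta_{ij}\le-cNJ\rho(\Psi)^2+CNJ/n .
\]
Finally, $f(O_i;\Psi)\le\sup_{v_i}\prod_jp_{ij}(o_{ij})$. Jensen's inequality with the trial distribution $\cN(u_i^\circ,I/J)$ and the upper bound in (P2) give
\[
\log f(O_i;\Psi^*)\ge\sum_j\log p_{ij}^*(o_{ij})-C(\log J+|u_i^\circ|^2).
\]
Combining these bounds proves the lemma.
\end{proof}

\begin{lemma}\label{l:cons}
(i) If $J_0$ is large enough, then $\tI\succeq cI$. (ii) Given $\varepsilon>0$, if $J_0$ is large enough and $c_0$ small enough, then with probability tending to one $\hat\Psi$ is equivalent to a value satisfying \eqref{eq:cons}.
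\end{lemma}

\begin{proof}
The complete-data information $\cI_j^c=-\E\ddot\ell_j$ satisfies $\cI_j^c\succeq c_1I$ for some $c_1>0$. For $j\ge1$ this holds because $p_j(\cdot\,;t)$ has nonsingular information and the density of $u^\circ$ is bounded below on the unit ball. For $j=0$ it follows from $\var(x)\succeq I/L$.

(i) By \eqref{eq:score}, $\tI_{jk}=1_{j=k}\cI_j^c+O(1/J)$. Let $v$ be a unit eigenvector with eigenvalue $\lambda<c_1/2$. The eigenvalue equation gives $|v_j|\le CJ^{-1}\sum_k|v_k|\le CJ^{-1/2}$. Since $\cI\succeq0$, both $v^\top\cI v$ and $|Pv|^2$ are at most $\lambda$.

Take $\Delta=J^{1/6}v$. Its blocks are $O(J^{-1/3})$, so $\Psi=\Psi^*+\Delta$ lies in $\cK(2L)\cap\cU(J^{-1/4})$. By \eqref{eq:score}, $\E S_j(\Psi^*+t\Delta)=-t(\cI\Delta)_j+O(J^{-2/3})$ for $0\le t\le1$. Integrating shows that the Kullback--Leibler divergence from $\Psi^*$ to $\Psi$ is at most $\lambda J^{1/3}/2+C$. On the other hand, Lemma~\ref{l:sep} with this model fixed and $N\to\infty$ shows that it is at least $cJ\rho(\Psi)^2-C\log J$. Thus
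\[
\lambda J^{1/3}/2+C\ge cJ^{1/3}(1-\lambda-C/J)-C\log J,
\]
which bounds $\lambda$ away from zero for large $J$.

(ii) All statements below hold with probability tending to one. Lemma~\ref{l:sep} gives $\rho(\hat\Psi)^2\le C(\log n)/n$. Condition \eqref{eq:gram} for $\Psi^*$ bounds the minimizing $(G,h)$, and the same condition for $\hat\Psi$ bounds $G^{-1}$. Replace $\hat\Psi$ by its image under the inverse transformation. It is then bounded and satisfies the last inequality of \eqref{eq:cons}. By Lemma~\ref{l:post},
\begin{equation}\label{eq:rec}
\frac1N\sum_i\E_{\hat\Psi}(|u-u_i^\circ|^2\mid O_i)\le Cn^{-1/2}.
\end{equation}

Consider the EM objectives $Q_j(\psi)=N^{-1}\sum_i\E_{\hat\Psi}\{\ell_{ij}(u;\psi)\mid O_i\}$ on the balls $|\psi-\psi_j^*|\le\varepsilon$, where we may assume $\varepsilon$ small. The variables $Y_{ij}+|u_i^\circ|^2$ are uniformly subexponential. By Bernstein's inequality their averages over $i$ are all bounded, except with probability $CJe^{-cN}$. Then (P1), \eqref{eq:rec} and Cauchy--Schwarz give
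\[
\Big|Q_j(\psi)-\frac1N\sum_i\ell_{ij}(u_i^\circ;\psi)\Big|\le Cn^{-1/4}\quad\text{for all }j\ge0 .
\]
The function $\E\ell_j(u^\circ;\psi)$ is smaller by at least $c_1\varepsilon^2/4$ on the boundary of the ball than at its centre. By Bernstein's inequality on a finite net, and the Lipschitz bound in (P1), all the sample averages are uniformly within $c_1\varepsilon^2/20$ of their expectations. The exceptional probability is at most $C(\varepsilon)Je^{-c(\varepsilon)N}$. For suitable $J_0$ and $c_0$, each concave function $Q_j$ therefore has all its unconstrained maximizers inside its ball.

Let $\Psi^\dagger$ consist of such maximizers. It belongs to $\cK(2L)$. Maximality of $\hat\Psi$ and Jensen's inequality give
\[
0\ge\frac1N\sum_i\log\frac{f(O_i;\Psi^\dagger)}{f(O_i;\hat\Psi)}\ge\sum_j\{Q_j(\psi_j^\dagger)-Q_j(\hat\psi_j)\}.
\]
Every term on the right is nonnegative, so each $\hat\psi_j$ maximizes $Q_j$. Hence $|\hat\psi_j-\psi_j^*|\le\varepsilon$ and $N^{-1}\sum_iS_{ij}(\hat\Psi)=\nabla Q_j(\hat\psi_j)=0$.
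\end{proof}

\subsection{Expansion of the fitted imputation model}

From now on either Assumption~\ref{a:c} or Assumption~\ref{a:m} holds, so $\tI\succeq cI$. A vector $v$ tangent to the equivalence class of $\Psi^*$ satisfies $v^\top S_i(\Psi^*)=0$, $\kappa v=0$ and $\cI v=0$. Thus $\tI v=Pv$, and these vectors fill the range of $P$. So $\tI^{-1}P$ maps into the tangent space. It follows that $\cI\tI^{-1}\cI=\cI$ and that the null space of $\cI$ is exactly the tangent space. This proves that $\kappa D_i$ is the same for all generalized inverses. We use $\cI^-=\tI^{-1}$ and put $\bar D=N^{-1}\sum_iD_i$.

Call a matrix \emph{nearly diagonal} if its $(j,k)$ block is $O(1_{j=k}+1/J)$. Such matrices have bounded operator norm and are closed under multiplication. By \eqref{eq:score}, $\tI$ is nearly diagonal. Write $\tI=B-R$, where $B$ is its block diagonal part. Then
\[
\tI^{-1}=B^{-1}+B^{-1}RB^{-1}+B^{-1}R\,\tI^{-1}RB^{-1}.
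\]
The block rows of $R$ have norm $O(J^{-1/2})$, so $\tI^{-1}$ is nearly diagonal too. In particular,
\begin{equation}\label{eq:inv}
|(\tI^{-1}v)_j|\le C(|v_j|+\|v\|_4),
\end{equation}
and the blocks $D_{ij}$ have bounded moments. Under Assumption~\ref{a:c}, $\Lambda=\tI^{-1}\cI\tI^{-1}$ is also nearly diagonal. This last property can fail under misspecification.

\begin{lemma}\label{l:exp}
There is an event $\cE$ of probability tending to one on which all units are regular and $\hat\Psi$ is equivalent to $\Psi^*+\hat\Delta\in\cU(n^{-1/4})$, with $\max_j|\hat\Delta_j|\le1/(4L)$. For every fixed $k$,
\[
\max_j\E(|\hat\Delta_j|^k1_\cE)=O(N^{-k/2}),\qquad\max_j\E(|\hat\Delta_j-\bar D_j|^k1_\cE)=O(N^{-k}).
\]
\end{lemma}

\begin{proof}
Let $\cE$ be the event that all units are regular and \eqref{eq:cons} holds for a small constant $\varepsilon$.

We first arrange that $P\hat\Delta=0$. Transforming by $(I+E,h)$ adds $g(E,h)+\tilde g(E,h)$ to the blocks $j\ge1$ of $\hat\Delta$. Here $\tilde g$ is linear, and $|\tilde g|\le C\varepsilon|g|$ by \eqref{eq:g}. The linear equation $P\hat\Delta+g+P\tilde g=0$ therefore has a solution with $|E|+|h|\le C\varepsilon n^{-1/4}$. After this transformation, \eqref{eq:cons} holds with $C\varepsilon$ in place of $\varepsilon$.

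Write the likelihood equations as $0=N^{-1}\sum_iS_i(\Psi^*)-\cI\hat\Delta+r$. Since $P\hat\Delta=0$, this gives
\begin{equation}\label{eq:fix}
\hat\Delta=\bar D+\tI^{-1}r .
\end{equation}
Let $\hat\cI=-N^{-1}\sum_i\partial S_i(\Psi^*)/\partial\Psi^\top$, and define
\[
\epsilon_j=|(\hat\cI-\cI)_{jj}|+\Big\{J\sum_{k\ne j}|(\hat\cI-\cI)_{jk}|^2\Big\}^{1/2}+\Big|\frac1N\sum_iZ_i^CY_{ij}-\E(Z^CY_j)\Big|,
\]
with the exponent $C$ from \eqref{eq:score}. By \eqref{eq:score} and the Marcinkiewicz--Zygmund and Minkowski inequalities, every $L^k$ norm of $\epsilon_j$ and of $\bar D_j$ is $O(N^{-1/2})$, uniformly in $j$. Put $m_j=|\hat\Delta_j|+\|\hat\Delta\|_4\le C\varepsilon$. Taylor's theorem, \eqref{eq:score} and Cauchy--Schwarz give
\begin{equation}\label{eq:r}
|r_j|\le C(\epsilon_jm_j+m_j^2)\le C(\epsilon_j+\varepsilon m_j).
\end{equation}

Insert the second bound into \eqref{eq:fix} and use \eqref{eq:inv}. For small $\varepsilon$, the terms multiplied by $\varepsilon$ can be absorbed. This gives first $\|\hat\Delta\|_4\le C(\|\bar D\|_4+\|\epsilon\|_4)$, and then
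\[
m_j\le C(|\bar D_j|+\epsilon_j+\|\bar D\|_4+\|\epsilon\|_4).
\]
The first moment bound follows. The first inequality in \eqref{eq:r} now shows that $r_j1_\cE$ is $O(N^{-1})$ in every $L^k$. The second moment bound follows from \eqref{eq:inv} and \eqref{eq:fix}.
\end{proof}

\subsection{Expansion of the imputed conditional means}

Let $\upsilon(y_A,x)$ be a scalar function with $|\upsilon|\le F$, and put $\mu(\Delta)=\E_{\Psi^*+\Delta}(\upsilon\mid O)$. Define the convex symmetric set
\[
\cB=\Big\{\Delta:\ \max_j|\Delta_j|\le\frac1{4L},\ \ |\Delta_A|\le\frac1{C_0},\ \ \frac1J\sum_{j\ge1}|\Delta_j|^2\le n^{-1/2}\Big\}.
\]
For a direction $\Delta$, put
\[
\beta_k=|\Delta_A|^k+\sqrt s\,\chi_k,\qquad\|\Delta\|_\lambda^2=\sum_j\lambda_j|\Delta_j|^2,\qquad\lambda_j=1_{j\in A}+\frac{s+\sqrt s\,Y_j}J .
\]
Since $Y_j\le\sqrt{JZ}$ and $s\le J$, we have $\max_j\lambda_j\lesssim1$ and $\sum_j\lambda_j\lesssim s$.

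\begin{lemma}\label{l:mu}
At every point of $\cB$ for a regular unit, and at the origin for any unit,
\begin{gather}
|\mu'|\lesssim H\beta_1,\qquad|\mu''|\lesssim H(\beta_1^2+\beta_2)\lesssim H\|\Delta\|_\lambda^2,\qquad|\mu'''|\lesssim H(\beta_1^3+\beta_1\beta_2+\beta_3),\label{eq:mu}\\
|\tr(\Lambda\nabla^2\mu)|\lesssim H\sqrt s\quad\text{if $\Lambda$ is nearly diagonal.}\label{eq:tr}
\end{gather}
\end{lemma}

\begin{proof}
Let $A^0$ index the missing variables in $A$. Given $O$, the density of $(e,y_{A^0})$ is $\pi=\phi(e)\prod_{j\in A^0}f_j$, where $f_j$ is the density of $y_j$ given $u=\tilde u+e/\sqrt J$. Assumption~\ref{a:u} and \eqref{eq:post1} give $\|F\|_{L^d(\pi)}\lesssim H$. So it suffices to bound derivatives of $\pi$, divided by $\pi$, in $L^2(\pi)$.

Given $e$, the variables $f_j^{(k)}/f_j$ are centred for $k\ge1$ and independent over $j$. By the chain rule and \eqref{eq:post2}, their conditional $L^2$ norms are $\lesssim(1+|e|)^C(|\Delta_j|^k+\chi_k)$. The root sum of squares of these norms over $j\in A^0$ is therefore $\lesssim(1+|e|)^C\beta_k$.

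By Leibniz's rule, $\pi^{(k)}/\pi$ is a fixed linear combination of sums
\[
\frac{\phi^{(k_0)}}\phi\sum_{j_1<\dots<j_l}\ \prod_{r=1}^l\frac{f_{j_r}^{(k_r)}}{f_{j_r}},\qquad k_0+\dots+k_l=k,\quad k_1,\dots,k_l\ge1 .
\]
The terms of each sum are orthogonal given $e$. Its $L^2(\pi)$ norm is thus $\lesssim\prod_{r:k_r\ge1}\beta_{k_r}$. This proves \eqref{eq:mu}, where the bound by $\|\Delta\|_\lambda^2$ uses $\chi_1^2\le Z|\Delta|^2/J$.

By polarization, $|\Delta^\top\nabla^2\mu\,\tilde\Delta|\lesssim H\|\Delta\|_\lambda\|\tilde\Delta\|_\lambda$. Apply this to each coordinate vector and the corresponding column of the off-diagonal part of $\Lambda$. That part contributes
\[
\lesssim HJ^{-1}\sum_j\lambda_j^{1/2}\Big(\sum_k\lambda_k\Big)^{1/2}\lesssim Hs/\sqrt J\le H\sqrt s
\]
to the trace.

For the diagonal blocks, let $\Delta$ be a unit vector supported on block $j$, so that $\chi_1=\chi_2=Y_j/J$. In $\pi''/\pi$, separate the term in which $f_j$ is differentiated twice in $\psi_j$ at fixed $u$. Every other term contains a derivative of $\phi$ or $\tilde u$. The same orthogonality gives
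\[
\frac{\pi''}\pi=1_{j\in A^0}\frac{\Delta_j^\top\ddot f_j\Delta_j}{f_j}+R_j,\qquad\|R_j\|_{L^2(\pi)}\lesssim\frac{\sqrt s\,Y_j}J+\frac{sY_j^2}{J^2}.
\]
Sum over $j$ and over the eigenvectors of $\Lambda_{jj}$, weighted by their bounded eigenvalues. The remainders total $\lesssim\sqrt s$. The leading terms give $\sum_{j\in A^0}\tr(\Lambda_{jj}\ddot f_j)/f_j$. This is a sum of at most $s$ conditionally independent centred variables, so its norm is also $\lesssim\sqrt s$.
\end{proof}

Bound \eqref{eq:tr} is of order $\sqrt s$, where the operator bound in \eqref{eq:mu} would give order $s$. This gain produces the wider range in Theorem~\ref{thm:main}(a). Write $\bar D_{-i}=\bar D-D_i/N$.

\begin{lemma}\label{l:lin}
Let $s=o(N)$. The event $\cE$ can be chosen so that $\hat\Delta\in\cB$ on it, and
\[
\max_i\E\big\{|\mu_i(\hat\Delta)-\mu_i(0)-\nabla\mu_i(0)^\top\bar D_{-i}|1_\cE\big\}\le
\begin{cases}C\sqrt s/N&\text{under Assumption~\ref{a:c},}\\ Cs/N&\text{under Assumption~\ref{a:m}.}\end{cases}
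\]
\end{lemma}

\begin{proof}
We use two consequences of the H\"older and Minkowski inequalities. First, $Z^CH$ is bounded in $L^2$. Second, if the blocks of a random $\Delta$ are uniformly $O(r)$ in every $L^k$, then $\beta_l(\Delta)$ is $O\{(r\sqrt s)^l\}$ in every $L^k$.

By Lemma~\ref{l:exp}, the second fact applies on $\cE$ to $\hat\Delta$ with $r=N^{-1/2}$, and to $\hat\Delta-\bar D_{-i}$ with $r=N^{-1}$. In particular $|\hat\Delta_A|=o_p(1)$, so we may assume $\hat\Delta\in\cB$. Taylor's theorem and \eqref{eq:mu} now give the bound $Cs/N$.

Suppose that Assumption~\ref{a:c} holds. With probability tending to one, all partial sums $N^{-1}\sum_{l\le k}D_l$ lie in $\cB/3$. For the last two constraints in $\cB$, this follows from Doob's $L^2$ inequality. For the first, note that $S_{ij}=\E(\dot\ell_{ij}\mid O_i)$ is uniformly subexponential by (P1) and Jensen's inequality. The maximal Bernstein inequality and \eqref{eq:inv} then bound the failure probability by $CJe^{-cN}$, which vanishes if $c_0$ is small. Include this event in $\cE$. Partial sums that omit any one unit then lie in $\cB$.

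By \eqref{eq:mu}, replacing $\mu_i(\hat\Delta)$ with $\mu_i(\bar D_{-i})$ costs $O(\sqrt s/N)$ in expectation. Now condition on a regular unit $i$. Label the other vectors $D_l/N$ as $X_1,\dots,X_{N-1}$, with partial sums $T_l$ and $T_0=0$. Let $\varphi(T)=\mu_i(T)-\mu_i(0)-\nabla\mu_i(0)^\top T$. On $\cE$,
\[
\varphi(\bar D_{-i})=\sum_l1_{T_{l-1}\in\cB}\Big\{\nabla\varphi(T_{l-1})^\top X_l+\tfrac12X_l^\top\nabla^2\mu_i(T_{l-1})X_l\Big\}+R .
\]
We bound the sums on the whole probability space, where $X_l$ is centred, independent of $T_{l-1}$, and has covariance $\Lambda/N^2\preceq CI/N^2$.
\begin{itemize}
\item The linear terms are martingale differences. On $\cB$ we have $|\nabla\varphi(T)|\lesssim H\|T\|_\lambda$, because $\max_j\lambda_j\lesssim1$. Also $\E\|T_l\|_\lambda^2\lesssim s/N$. Their sum therefore has variance $\lesssim H^2s/N^2$.
\item By \eqref{eq:tr}, the conditional means of the quadratic terms total $\lesssim H\sqrt s/N$ in absolute value.
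\item The centred quadratic terms are martingale differences. Their sum has variance $\lesssim NH^2\E\|X_1\|_\lambda^4\lesssim H^2s^2/N^3$.
\item The third-derivative bound gives $\E(|R|1_\cE)\lesssim NH(\sqrt s/N)^3$.
\end{itemize}
Since $s\le N$, each part is $\lesssim H\sqrt s/N$ in conditional $L^1$. Averaging over unit $i$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Put $a_i=w_i/(\sum_lw_l^2)^{1/2}$. Then $\sum_ia_i^2=1$ and $\sum_ia_i=\sqrt{N_w}\le\sqrt N$. Also $N_w\ge1/\max_ia_i^2\to\infty$.

\emph{Coupling.} Given the sample, couple each imputation of $y_{iA}$ under $\hat\Psi$ maximally with one under $\Psi^*$, independently over $i$ and $m$. The units, together with their imputations under $\Psi^*$, are then independent and identically distributed. Let $\hat\upsilon_i$ and $\bar\upsilon_i$ be the averages of $\upsilon$ over the imputations under $\hat\Psi$ and $\Psi^*$ respectively.

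Lemma~\ref{l:mu} applies to indicator functions with $F=H=1$. So on $\cE$, a coupled pair differs with conditional probability $\lesssim\beta_1(\hat\Delta)$. By H\"older's inequality, the conditional variance of $\hat\upsilon_i-\bar\upsilon_i$ is $\lesssim H_i^2\beta_1(\hat\Delta)^{1-2/d}$. Its expectation on $\cE$ tends to zero uniformly in $i$ whenever $s=o(N)$. Hence
\begin{equation}\label{eq:couple}
\sum_ia_i(\hat\upsilon_i-\bar\upsilon_i)=\sum_ia_i\{\mu_i(\hat\Delta)-\mu_i(0)\}+o_p(1).
\end{equation}

\emph{Linearization.} By Lemma~\ref{l:lin}, the sum on the right equals $\sum_ia_i\nabla\mu_i(0)^\top\bar D_{-i}$ up to $O_p(\sqrt{s/N})$ in case (a), and up to $O_p(s/\sqrt N)$ in case (b). Let $\kappa_\upsilon=\E\nabla\mu_i(0)^\top$. Since $\beta_1\lesssim|\Delta|$, we have $\E|\nabla\mu_i(0)|^2\le C$. Also $\E|D_i|^2$ need not be bounded, but \eqref{eq:mu} gives $\E\{\nabla\mu_1(0)^\top D_2\}^2\le Cs$. Now
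\[
\sum_ia_i\nabla\mu_i(0)^\top\bar D_{-i}-\sqrt{N_w}\,\kappa_\upsilon\bar D
=\frac1N\sum_{i\ne l}a_i\{\nabla\mu_i(0)^\top-\kappa_\upsilon\}D_l-\frac1N\sum_ia_i\kappa_\upsilon D_i .
\]
Terms of the double sum with different unordered pairs $\{i,l\}$ are uncorrelated. Both sums on the right therefore have mean zero and variance $O(s/N)$. We conclude that
\begin{equation}\label{eq:key}
\sum_ia_i\hat\upsilon_i=\sum_ia_i\bar\upsilon_i+\sqrt{N_w}\,\kappa_\upsilon\bar D+o_p(1).
\end{equation}

In case (b), \eqref{eq:mu} gives $\E|\kappa_\upsilon D_i|^4\le Cs^2$. In case (a), $\kappa_\upsilon D_i=\E(\sum_jv_j^\top\dot\ell_{ij}\mid O_i)$ with $v=\tI^{-1}\kappa_\upsilon^\top$ and $|v|\le C$. The terms with $j\ge1$ are independent and centred given $u_i^\circ$. The inequalities of Jensen and Rosenthal then give $\E|\kappa_\upsilon D_i|^4\le C$.

\emph{Solving the equation.} Let $\Upsilon(\theta)=\sum_iw_i\bar U_i(\hat\Psi,\theta)/\sum_iw_i$. Put $r_N=N_w^{-1/2}$ in case (a), and $r_N=N_w^{-1/2}+\sqrt{s/N}$ in case (b). In both cases $r_N^2=o(N_w^{-1/2})$. Applying \eqref{eq:key} to the entries of $U$ and $\partial U/\partial\theta^\top$ at $\theta^*$ gives
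\[
\Upsilon(\theta^*)=O_p(r_N),\qquad\partial\Upsilon(\theta^*)/\partial\theta^\top=-\tau+O_p(r_N).
\]
The second derivatives of $\Upsilon$ near $\theta^*$ are bounded by the weighted average of $F$ over the imputed data, which is $O_p(1)$. With probability tending to one, $\theta\mapsto\theta+\tau^{-1}\Upsilon(\theta)$ is therefore a contraction of the ball of radius $r_N^{1/2}$ about $\theta^*$, so a consistent root exists. By Taylor's theorem every consistent root is within $O_p(r_N)$ of $\theta^*$, and hence satisfies
\[
\hat\theta-\theta^*=\tau^{-1}\Upsilon(\theta^*)+O_p(r_N^2).
\]
Together with \eqref{eq:key}, this proves \eqref{eq:lin}.

\emph{Normality.} The vectors $\zeta_i=a_i\bar U_i+\sqrt{N_w}\,\kappa D_i/N$ are independent and centred, and their covariances sum to $\Omega_N$. Moreover,
\[
\sum_i\E|a_i\bar U_i|^{d'}\le C\max_ia_i^{d'-2}\to0,\qquad\sum_i\E\big|\sqrt{N_w}\,\kappa D_i/N\big|^4\le\frac{\E|\kappa D_1|^4}N\to0,
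\]
for any fixed $d'\in(2,d)$. Thus Lindeberg's condition holds, and it continues to hold after multiplication by bounded matrices. Both limit statements follow. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}, and an example with weights}\label{ss:ex}

Take no covariates, $K_1=K_2=1$, and $u$ with mean zero, unit variances and correlation $1/2$. Let every variable be continuous with $(b_{j0},b_{j1},b_{j2})=(0,0,1)$. Set $\alpha_j=\gamma_j=0$ for $j\in A=\{1,\dots,s\}$, and $\alpha_j=\gamma_j=1$ otherwise. Since $s\le J/2$, this $\Psi^*$ lies in $\cK(L)$ for a fixed $L$. The variables in $A$ are standard normal and are missing with probability $1/2$. Under $\Psi^*$ they do not affect the posterior distribution of $u$.

For $j\in A$, the complete-data scores for $b_{j1}$ and $b_{j2}$ at $\Psi^*$ are $z_jy_j$ and $z_j(1-y_j^2)$. They do not involve $u$, so they have zero posterior covariance with every other score. The corresponding rows of $\cI$ are therefore those of the complete-data information. Their only nonzero entries are $1/2$ and $1$, on the diagonal, and $P$ vanishes on these rows. The corresponding coordinates of $D_i$ are thus $2z_{ij}y_{ij}$ and $z_{ij}(1-y_{ij}^2)$. Write
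\[
\bar d_j=\frac1N\sum_iz_{ij}(1-y_{ij}^2),\qquad\text{so that}\quad\E(N\bar d_j^2)=1 .
\]

Given $u$, an imputed $y_j$ under $\Psi^*+\Delta$ is $\cN(\omega_j,1+v_j)$, where $|\omega_j|+|v_j|\le C|\Delta_j|(1+|u|)$ for small $|\Delta_j|$. At $\hat\Delta$, Lemmas~\ref{l:post} and~\ref{l:exp} give
\begin{equation}\label{eq:ex}
\omega_j=O(N^{-1/2}),\qquad v_j=-2\bar d_j+O(N^{-1})
\end{equation}
on $\cE$, in every $L^k$ and uniformly in $j\in A$.

Let $h$ be a fixed polynomial with standard normal mean zero, and let $|\Delta_A|$ be at most a small constant. By Cauchy--Schwarz, $s^{-1/2}\sum_{j\in A^0}h(y_j)$ has conditional mean at most $C(1+|u|)^C$ in absolute value. By Rosenthal's inequality its conditional moments obey bounds of the same form. This verifies the moment condition of Assumption~\ref{a:u} in both parts below.

\emph{Part (a).} Let $h(y)=y^4-6y^2+3$ and $U=s^{-1/2}\sum_{j\in A}h(y_j)-\theta$. We may take $H=C(1+s^{-1/2}|\sum_{j\in A}z_jh(y_j)|)$. If $y\sim\cN(\omega,1+v)$, then
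\[
\E h(y)=\omega^4+6\omega^2v+3v^2 .
\]
Thus $\theta^*=0$ and $\kappa=0$. Since $h$ has standard normal variance $24$, we get $\Sigma_N=12(1+1/M)$.

Write each imputed value as $\omega_j+(1+v_j)^{1/2}e_{ijm}$, with independent standard normal $e_{ijm}$. Then $h(y_{ij}^m)$ is the sum of $h(e_{ijm})$, its conditional mean given the sample and the latent draws, and a remainder. The remainders are conditionally independent and centred, with mean square $O(N^{-1})$ on $\cE$. They contribute $o_p(1)$ to $\sqrt N\hat\theta$. The terms $h(e_{ijm})$ and the observed values together contribute a centred sum with variance $\Sigma_N$, to which Lyapunov's theorem applies.

The fraction missing for each variable is $1/2+O(N^{-1/2})$ in every $L^k$. By \eqref{eq:ex}, the conditional means therefore contribute
\[
6\sqrt{\frac sN}\Big\{\frac1s\sum_{j\in A}N\bar d_j^2+O_p(N^{-1/2})\Big\}.
\]
The $\bar d_j$ are independent, so the average is $1+O_p(s^{-1/2})$. The contribution is thus $6\sqrt{s/N}\{1+o_p(1)\}+o_p(1)$, as required.

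\emph{Part (b).} Change the true distribution by making all pairs $(z_j,y_j)$, $j\in A$, equal to $(z_1,y_1)$. Keep $\Psi^*$, and let $\hat\Psi$ still maximize the likelihood over $\cK(2L)$.

We first verify Assumption~\ref{a:m}. For each $j\in A$, the joint law of $o_j$, $u$ and the variables outside $A$ is unchanged. Hence $\E S_i(\Psi^*)=0$, and $Z$, defined with the true latent vector, still has bounded moments. Condition (ii) follows from \eqref{eq:post1}. The only blocks of $\cI$ that can change have $j\ne k$ both in $A$, and they are $O(1/J)$ by \eqref{eq:score}. The change has operator norm $O(s/J)$, so (i) follows from Lemma~\ref{l:cons}(i).

For (iii), apply the bracketing argument of Lemma~\ref{l:sep} to the variables outside $A$. With probability tending to one, those in $A$ add at most $Cs\sum_iY_{i1}\le CNs$ to the log-likelihood ratio. They account for at most $Ns$ of $\sum h_{ij}^2$. Both amounts are $o(NJ/n)$, so that lemma still holds. The remaining proof of Lemma~\ref{l:cons}(ii) uses only the moments of $Z$ and the separate laws of the pairs $(o_j,u)$. As $J=N^2$, it applies for every $\varepsilon$.

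Now let
\[
U=1_{y_1\ne y_2}\,\frac1s\sum_{j\ne k\in A}(y_j^2-1)(y_k^2-1)-\theta .
\]
The first term vanishes when the block $A$ is observed. When it is imputed, the indicator equals one almost surely, and the term is bounded by $\{s^{-1/2}\sum_j(y_j^2-1)\}^2+s^{-1}\sum_j(y_j^2-1)^2$. So Assumption~\ref{a:u} holds. We have $\theta^*=0$, $\kappa=0$ and $\Sigma_N=4(s-1)/s$.

The conditional mean of $y_j^2-1$ is $v_j+\omega_j^2$, and all the $\bar d_j$ now equal $\bar d_1$. By \eqref{eq:ex},
\[
\mu_i(\hat\Delta)=4(1-z_{i1})(s-1)\bar d_1^2+O(sN^{-3/2})\quad\text{in $L^1$ on }\cE .
\]
Equation \eqref{eq:couple} required only $s=o(N)$, so
\[
\sqrt N\hat\theta=\frac1{\sqrt N}\sum_i\bar U_i+\frac{2s}{\sqrt N}\,N\bar d_1^2+o_p(1).
\]
The variables $\bar U_i$ and $z_{i1}(1-y_{i1}^2)$ are centred, have bounded fourth moments, and have product zero. The bivariate central limit theorem gives the stated limit. \qed

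\emph{Unequal weights.} In the correctly specified model above, take $s=1$, $M=1$ and $U=y_1-\theta$. The only nonzero entry of $\kappa$ is $1/2$, for $b_{11}$, so $\kappa D_i=z_{i1}y_{i1}$. Then $\E\bar U_i^2=1$ and $\kappa\Lambda\kappa^\top=\E(\bar U_i\kappa D_i)=1/2$. If the weights alternate between $1$ and $3$, then $N_w/N\to4/5$, and Theorem~\ref{thm:main} gives the asymptotic variance $1+\frac45\cdot\frac32=2.2$. Omitting the factor $N_w/N$ gives $2.5$. This applies to every fixed $J\ge J_0$.

\section{Supplement to Section 4: Proof of Corollary~\ref{cor}}

Let $\epsilon_{ir}=\pm1$ record the group of unit $i$ in split $r$. By Assumption~\ref{a:w} and Chebyshev's inequality, each group contains a fraction $1/2+o_p(1)$ of the units, of $\sum_iw_i$ and of $\sum_iw_i^2$. Conditionally on the splits, \eqref{eq:lin} therefore applies within each group. Since $\Omega_N$ is bounded in case (a), we obtain
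\[
\tfrac12\sqrt{N_w}\,(\hat\theta_r^+-\hat\theta_r^-)=\tau^{-1}\sum_i\epsilon_{ir}\zeta_{ir}+o_p(1),
\]
where $\zeta_{ir}$ is $\zeta_i$ computed from fresh imputations under $\Psi^*$. These vectors are independent of the signs.

The arrays $(\zeta_i,\epsilon_{i1}\zeta_{i1},\dots,\epsilon_{i\nu}\zeta_{i\nu})$ are independent over $i$ and satisfy Lindeberg's condition. Their $\nu+1$ components are uncorrelated, and each has total covariance $\Omega_N$. After division by $(a^\top\Sigma_Na/N_w)^{1/2}$, the quantities $a^\top(\hat\theta-\theta^*)$ and $a^\top(\hat\theta_r^+-\hat\theta_r^-)/2$, $r=1,\dots,\nu$, thus converge jointly to independent standard normal variables. The continuous mapping theorem gives the result. \qed

\end{document}
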